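\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\tw}{\widetilde{w}}
\newcommand{\tv}{\widetilde{v}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\title{A short proof of the stability of Oseen vortices\\ in a viscous fluid of variable density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Oseen vortices of any circulation are asymptotically stable under small
localized perturbations of the vorticity and of the density, by a theorem of
L.~M.~Rodrigues. We give a short proof of the full statement, including
existence, uniqueness and propagation of regularity. It rests on two energy
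estimates and on the method of characteristics. A weighted estimate solves the
vorticity equation for a prescribed density, together with the decay rate. An
unweighted estimate for differences gives the fixed point in the density, its
uniqueness and, when applied to translates of a solution, the Sobolev
regularity.
\end{abstract}

\section*{Introduction}

A planar incompressible fluid with unit viscosity, density $\rho$, velocity $u$
and pressure $p$ obeys
\begin{equation}\label{NS}
\partial_t\rho+u\cdot\nabla\rho=0,\qquad
\rho\,(\partial_tu+u\cdot\nabla u)=\Delta u-\nabla p,\qquad \dv u=0 .
\end{equation}
We write $x^\perp=(-x_2,x_1)$ and $\curl f=\partial_1f_2-\partial_2f_1$. The
velocity is determined by the vorticity $\omega=\curl u$ through the
Biot-Savart law $u=K_{BS}\star\omega$, where $K_{BS}(x)=x^\perp/(2\pi|x|^2)$. Set
\[
G(\xi)=\frac1{4\pi}\,e^{-|\xi|^2/4},\qquad
v^G(\xi)=(K_{BS}\star G)(\xi)=\frac{\xi^\perp}{2\pi|\xi|^2}\,\big(1-e^{-|\xi|^2/4}\big).
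\]
The \emph{Oseen vortex} of circulation $\alpha\in\R$ is the solution
$\rho\equiv1$, $\omega=\alpha\,t^{-1}G(x/\sqrt t)$.

The classical theory of \eqref{NS} is presented in \cite{AKM,Lions}, and recent
well-posedness results for bounded densities and finite energy can be found in
\cite{HSWZ,Skondric}. A vortex with $\alpha\ne0$ has infinite energy. When the
density is constant, Gallay and Wayne \cite{GW2} showed that every solution with
integrable vorticity approaches an Oseen vortex. When it is not, the stability
of these vortices was proved by Rodrigues \cite{R}; see also \cite{radial} for
radial flows. The argument of \cite{R} is the only one we know for this
stability theorem, and our purpose is to give a simpler one.

As in \cite{GW1,R}, data are prescribed at $t=1$ and we use the variables
$\tau=\ln t$, $\xi=x/\sqrt t$. With $B=\frac1\rho-1$, let
\begin{equation}\label{scaling}
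B(t,x)=b(\tau,\xi),\quad \omega(t,x)=\frac{w(\tau,\xi)}{t},\quad
u(t,x)=\frac{v(\tau,\xi)}{\sqrt t},\quad p(t,x)=\frac{\Pi(\tau,\xi)}{t},
\end{equation}
and decompose $w=\alpha G+\tw$, $v=\alpha v^G+\tv$, so that
$\tv=K_{BS}\star\tw$. The perturbation $(b,\tw)$ solves
\begin{align}
\partial_\tau b+(v-\tfrac12\xi)\cdot\nabla b&=0,\label{D}\\
\partial_\tau\tw-(\mathcal L-\alpha\Lambda)\tw+\tv\cdot\nabla\tw
&=\dv\big(b\,(\nabla w+\nabla^\perp\Pi)\big),\label{V}
\end{align}
where $\mathcal Lf=\Delta f+\frac12\xi\cdot\nabla f+f$,
$\Lambda f=v^G\cdot\nabla f+(K_{BS}\star f)\cdot\nabla G$, and
$\nabla\Pi(\tau)\in L^2$ is defined by
\begin{equation}\label{P}
\dv\big((1+b)\nabla\Pi\big)=\dv\big((1+b)\Delta v-v\cdot\nabla v\big).
\end{equation}
Equations are understood in the sense of distributions, and function spaces are
taken over $\R^2$. We denote the usual norms by $|f|_p$ and $|f|_{H^\sigma}$.
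The space $L^p_w$ is defined by the norm $|f|_{w,p}=|G^{-1/2}f|_p$. Since
$G\le1$ and $\int G=1$, we have $|f|_p\le|f|_{w,p}$ and $|f|_1\le|f|_{w,2}$.

\begin{theorem}\label{main}
Let $\alpha\in\R$ and $0<\gamma<\frac12$. There are $\varepsilon_0,K>0$ with the
following property. Let $0<\varepsilon<\varepsilon_0$, $0<s<1$,
$1\le q\le\infty$, and suppose that
\begin{enumerate}
\item[(a)] $b_0\in H^{s+2}$, $\nabla b_0\in L^q_w$, $|b_0|_{w,2}\le\varepsilon$
and $|b_0|_{w,\infty}\le\varepsilon$;
\item[(b)] $\tw_0\in H^s$, $|\tw_0|_{w,2}\le\varepsilon$ and $\int\tw_0=0$.
\end{enumerate}
Then \eqref{D}--\eqref{P} has exactly one solution with data $(b_0,\tw_0)$ such
that
\begin{enumerate}
\item $b\in L^\infty_{loc}(\R^+;H^{s+2})$;
\item $b\in L^\infty(\R^+;L^2_w\cap L^\infty_w)$ and
$\nabla b\in L^\infty_{loc}(\R^+;L^q_w)$;
\item $\tw\in L^\infty_{loc}(\R^+;H^s)\cap L^2_{loc}(\R^+;H^{s+1})$;
\item $\tw\in L^\infty(\R^+;L^2_w)$, and $\tw$, $\nabla\tw$, $|\xi|\tw$ belong
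to $L^2(\R^+;L^2_w)$.
\end{enumerate}
For all $\tau\ge0$ it satisfies $|\tw(\tau)|_{w,2}\le K\varepsilon e^{-\gamma\tau}$.
\end{theorem}

Two comments are in order.
\begin{enumerate}
\item This contains Theorem~1 of \cite{R} (we refer to the arXiv version). There
$q>\max(4,2/s)$, and $\varepsilon_0$, $K$ may depend on $s$. Here the assumption
$\nabla b_0\in L^q_w$ is used only to show that it persists.
\item As in \cite{R}, the circulation is arbitrary, the Sobolev norms of the
data may be large, and uniqueness holds among all solutions with properties
1--4, small or not.
\end{enumerate}

The proof in \cite{R} iterates a linearization of the coupled system. It
requires pressure estimates in $L^p$ and in $H^s$, fractional commutator
estimates, Danchin's transport estimate with loss of derivatives
\cite{Danchin}, an $H^s$ energy estimate, a weighted estimate for differences,
and a separate argument for the decay. These are replaced by three steps.

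In the \emph{first step} the density is prescribed. The right-hand side of
\eqref{V} is then the curl of a small force, and one contraction solves the
nonlinear equation for all times, in a space whose norm contains the decay rate.
In the \emph{second step} we compare two solutions corresponding to two
prescribed densities. This is done in the physical variables, where the pressure
drops out, and the densities enter only through the supremum of their
difference. In these variables a translate of a solution is again a solution. So
the same estimate gives the Sobolev regularity of the vorticity whenever the
density is H\"older continuous. In the \emph{third step} we iterate on the
density alone. The bounds of the first step are enough to keep it H\"older
continuous, and the estimate of the second step gives both convergence and
uniqueness.

The contribution of this paper is this arrangement; the individual tools are
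known. The properties of $\mathcal L$ and $\Lambda$ in $L^2_w$ come from
\cite{GW2}. The Neumann series for the pressure and the inequality behind
Proposition~\ref{weighted} come from \cite{R}. Small density variations are
treated as a source term in, for example, \cite{DM}, and testing the momentum
equation with a time derivative is classical \cite{AKM}. Obtaining regularity
from translations goes back to Nirenberg \cite{Nirenberg}, and obtaining it from
Lipschitz dependence on the data to Tartar \cite{Tartar}. For the H\"older
continuity of flows of almost Lipschitz fields, see \cite{CL}. Only textbook
results are used without proof.

Section~1 concerns the Biot-Savart law and the pressure. Sections~2 and~3 treat
the density and vorticity equations separately, and Section~4 couples them.

\section{Preliminaries}

We pass freely between $(b,w,v)$ and $(B,\omega,u)$ by \eqref{scaling}. On
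bounded time intervals this changes unweighted norms by bounded factors. For
$T>1$ put
\[
m_T(\omega)=\sup_{[1,T]}\big(|\omega|_1+|\omega|_2\big)
+\Big(\int_1^T|\nabla\omega|_2^2\,dt\Big)^{1/2},\qquad
n_T(\omega)=\Big(\int_1^T|\omega|_{H^{s+1}}^2\,dt\Big)^{1/2}.
\]

\subsection{Biot-Savart kernel}

\begin{lemma}\label{BS}
Let $w\in L^1\cap H^1$ and $v=K_{BS}\star w$. Then $\dv v=0$,
$\Delta v=\nabla^\perp w$, $|\nabla v|_{H^\sigma}=|w|_{H^\sigma}$ for
$\sigma\ge0$, and
\begin{gather}
|v|_\infty\le C\,(|w|_1+|\nabla w|_2),\label{BSinf}\\
|v(x+h)-v(x)|\le C\,|w|_{H^1}\,|h|\,\sqrt{\ln(e+1/|h|)}\qquad(h\ne0).\label{BSlog}
\end{gather}
\end{lemma}

\begin{proof}
The identities follow from $\hat v(\eta)=-i\eta^\perp|\eta|^{-2}\hat w(\eta)$.
Splitting $\int|\hat w|\,|\eta|^{-1}d\eta$ at $|\eta|=1$ gives \eqref{BSinf}.
The left-hand side of \eqref{BSlog} is at most
$C\int\min(|h|,|\eta|^{-1})|\hat w|\,d\eta$. We conclude by the Cauchy-Schwarz
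inequality, since
\[
\int\frac{\min(|h|^2,|\eta|^{-2})}{1+|\eta|^2}\,d\eta
\le\pi|h|^2\big(1+\ln(1+|h|^{-2})\big).\qedhere
\]
\end{proof}

\subsection{Pressure estimates}

Let $\Q$ be the orthogonal projector of $L^2$ onto gradients, and set
\[
A(v)=\Delta v+\Q(v\cdot\nabla v).
\]

\begin{prop}\label{pressure}
Let $|b|_\infty\le\frac12$ and let $v$ be as in Lemma~\ref{BS}. Then \eqref{P}
has a unique solution $\nabla\Pi\in L^2$, and
\begin{equation}\label{E}
\Delta v-\nabla\Pi=(I+\Q b)^{-1}A(v),\qquad
|\Delta v-\nabla\Pi|_2\le2\,|A(v)|_2 .
\end{equation}
If $|b|_{w,\infty}\le\frac12$, the linear operator $S_b=b\,(I+\Q b)^{-1}$
satisfies
\begin{equation}\label{Sb}
|S_bf|_{w,2}\le2\,|bf|_{w,2}\qquad\text{for all }f\in L^2 .
\end{equation}
\end{prop}

\begin{proof}
Put $E=\Delta v-\nabla\Pi$. Since $\Q\Delta v=0$, equation \eqref{P} means
$\nabla\Pi=\Q(bE-v\cdot\nabla v)$, that is, $(I+\Q b)E=A(v)$. The operator
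$\Q b$ has norm at most $\frac12$ on $L^2$, and \eqref{E} follows. Next,
$g=S_bf$ lies in $L^2_w$ and satisfies $g=bf-b\,\Q g$. As
$|b\,\Q g|_{w,2}\le|b|_{w,\infty}|g|_2\le\frac12|g|_{w,2}$, we get \eqref{Sb}.
\end{proof}

\section{Density equation}

In this section $b_0\in H^{s+2}$, so $b_0$ is bounded and $C^1$ with bounded
gradient. The vorticity is prescribed, with $m_T(\omega)$ and $n_T(\omega)$
finite for every $T$. By Lemma~\ref{BS} and the embedding
$H^{s+1}\subset L^\infty$, we have $u\in L^2(1,T;W^{1,\infty})$.

Let $Y(t',t,x)$ be the position at time $t'$ of the particle that is at $x$ at
time $t$. We recall the Cauchy-Lipschitz theory. For $t,t'\in[1,T]$ the maps
$Y(t',t,\cdot)$ preserve area and have Lipschitz constant at most
$L_T=\exp\int_1^T|\nabla u|_\infty$, which is bounded in terms of $T$ and
$n_T(\omega)$. The unique bounded solution of \eqref{D} with data $b_0$ is given
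by
\begin{equation}\label{char}
B(t,x)=b_0\big(Y(1,t,x)\big).
\end{equation}
We denote it by $b=\mathbf b[\tw]$. For two velocities $u_1,u_2$, Gronwall's
lemma applied to the trajectories yields
\begin{equation}\label{deltaB}
|B_1(t)-B_2(t)|_\infty\le L_T\,|\nabla b_0|_\infty\int_1^t|u_1-u_2|_\infty\,dt',
\qquad1\le t\le T,
\end{equation}
where $L_T$ may be computed from either velocity.

\begin{prop}\label{weighted}
Suppose that $\int_0^\infty|\tv|_\infty^2\,d\tau\le1$. For $1\le r\le\infty$ and
$0\le\tau\le\ln T$,
\[
|b(\tau)|_{w,r}\le2e^{-\tau/r}|b_0|_{w,r},\qquad
|\nabla b(\tau)|_{w,r}\le2\sqrt T\,L_T\,|\nabla b_0|_{w,r}.
\]
\end{prop}

\begin{proof}
In the rescaled variables, particles move according to $\dot\xi=v-\frac12\xi$.
Since $\xi\cdot v^G=0$,
\[
\frac d{d\tau}|\xi|^2=2\,\xi\cdot\tv-|\xi|^2\le|\tv|_\infty^2 .
\]
Hence $G^{-1/2}(\xi(\tau))\le e^{1/8}G^{-1/2}(\xi(0))$. The map
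$Z:\xi(\tau)\mapsto\xi(0)$ has Jacobian $e^\tau$, so
$|g\circ Z|_{w,r}\le2e^{-\tau/r}|g|_{w,r}$ for every $g$. Apply this to $b_0$
and to $|\nabla b_0|$, noting that $b(\tau)=b_0\circ Z$ and
$|\nabla Z|\le\sqrt T\,L_T$.
\end{proof}

In the next statement it is essential that $\kappa$ does not depend on
$n_T(\omega)$.

\begin{prop}\label{regB}
Let $T>1$, $0<\beta<1$ and $m_T(\omega)\le m$.
\begin{enumerate}
\item There is $\kappa=\kappa(T,\beta,m,b_0)$ such that
\begin{equation}\label{holder}
|B(t,x)-B(t,y)|\le\kappa\,|x-y|^\beta\qquad(1\le t\le T,\ x,y\in\R^2).
\end{equation}
\item $B\in L^\infty(1,T;H^{s+2})$.
\end{enumerate}
\end{prop}

\begin{proof}
1. For $x\ne y$, let $d(t')=|Y(t',t,x)-Y(t',t,y)|$ and $z=\ln(e+1/d)$. By
\eqref{BSlog}, $|z'|\le|d'|/d\le C|\omega|_{H^1}\sqrt z$. Therefore
$\sqrt{z(t)}\le\sqrt{z(1)}+M$ with $M=M(T,m)$, and Young's inequality gives
$\beta z(t)\le z(1)+M^2/(1-\beta)$. Taking exponentials,
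\[
|x-y|^{-\beta}\le C\,\big(e+1/d(1)\big),\qquad\text{so that}\qquad
\min(1,d(1))\le C\,|x-y|^\beta .
\]
By \eqref{char}, the left-hand side of \eqref{holder} is at most
$(2|b_0|_\infty+|\nabla b_0|_\infty)\min(1,d(1))$.

2. Composition with $Y(t',t,\cdot)$ is bounded on $L^2$ and on $H^1$, with norm
at most $L_T$. Multiplication by $f\in H^{s+1}$ is bounded on the same spaces,
with norm at most $C|f|_{H^{s+1}}$, because $f\in L^\infty$,
$\nabla f\in L^{2/(1-s)}$ and $H^1\subset L^{2/s}$. By interpolation, both
bounds hold on $H^s$.

Mollify $u$ in space, and approximate $b_0$ in $H^{s+2}$ by test functions. The
corresponding $B$ is smooth and compactly supported in $x$, its $L^2$ norm is
constant, and
\[
(\partial_t+u\cdot\nabla)\,\partial_{ij}B
=-\partial_iu\cdot\nabla\partial_jB-\partial_ju\cdot\nabla\partial_iB
-\partial_{ij}u\cdot\nabla B .
\]
Each term on the right is a product of a factor in $H^{s+1}$ and a factor in
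$H^s$. Integrating along trajectories, we obtain
\[
|B(t)|_{H^{s+2}}\le C\,|b_0|_{H^{s+2}}
+C\int_1^t|\nabla u|_{H^{s+1}}\,|B|_{H^{s+2}}\,dt' .
\]
Gronwall's lemma gives a bound that is uniform in the approximation. The
approximations converge uniformly, by \eqref{char} and \eqref{deltaB}, so the
bound passes to the limit.
\end{proof}

\section{Vorticity equation}

We now prescribe $b$, which need not satisfy \eqref{D}, and study
\eqref{V}--\eqref{P}. Because $\dv f=\curl f^\perp$ and
$(\nabla w+\nabla^\perp\Pi)^\perp=\Delta v-\nabla\Pi$,
Proposition~\ref{pressure} turns this system into
\begin{equation}\label{forced}
\partial_\tau\tw-(\mathcal L-\alpha\Lambda)\tw=\curl F(\tw),\qquad
F(\tw)=S_bA(\alpha v^G+\tv)-\tw\,\tv^\perp .
\end{equation}
In the physical variables, the same system reads
\begin{equation}\label{phys}
\partial_t\omega=\curl N,\qquad\dv N=0,\qquad
N=(1+B)(\Delta u-\nabla p)-u\cdot\nabla u .
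\end{equation}

\subsection{Global estimate}

In this subsection constants depend only on $\alpha$ and $\gamma$. Let
\[
\cH=\Big\{f\in L^2_w:\int f=0\Big\},\qquad
\cV=\big\{f\in\cH:\ \nabla f,\ |\xi|f\in L^2_w\big\},
\]
and $\|f\|_\cV^2=\int G\,|\nabla(f/G)|^2=|\nabla f+\frac12\xi f|_{w,2}^2$. The
Gaussian Poincar\'e inequality states that $\int G\varphi^2\le2\int G|\nabla\varphi|^2$
when $\int G\varphi=0$. This inequality and an integration by parts give,
respectively,
\begin{equation}\label{poincare}
|f|_{w,2}^2\le2\,\|f\|_\cV^2,\qquad
|\nabla f|_{w,2}^2=\|f\|_\cV^2+|f|_{w,2}^2\qquad(f\in\cV).
\end{equation}
Together with \eqref{BSinf}, they imply
\begin{equation}\label{Vcontrols}
|f|_{w,2}+|\nabla f|_{w,2}+\big||\xi|f\big|_{w,2}+|K_{BS}\star f|_\infty
\le C\,\|f\|_\cV .
\end{equation}
In particular $\cV$ is a Hilbert space. For time-dependent functions set
\[
\|F\|_\gamma^2=\int_0^\infty e^{2\gamma\tau}|F|_{w,2}^2\,d\tau,\qquad
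\|f\|_\cX=\sup_{\tau\ge0}e^{\gamma\tau}|f|_{w,2}
+\Big(\int_0^\infty e^{2\gamma\tau}\|f\|_\cV^2\,d\tau\Big)^{1/2},
\]
and let $\cX$ be the Banach space of those $f\in C(\R^+;\cH)$ for which
$\|f\|_\cX<\infty$.

\begin{lemma}\label{linear}
For $f_0\in\cH$ and $\|F\|_\gamma<\infty$, the problem
$\partial_\tau f-(\mathcal L-\alpha\Lambda)f=\curl F$, $f(0)=f_0$, has a solution
$f\in\cX$ that depends linearly on $(f_0,F)$ and satisfies
$\|f\|_\cX\le C\,(|f_0|_{w,2}+\|F\|_\gamma)$.
\end{lemma}

\begin{proof}
Since $\mathcal Lf=\dv(G\nabla(f/G))$, the weak form of the equation in $L^2_w$
is $\partial_\tau f+a(f,\cdot)=\ell$, where
\[
a(f,g)=\int G\,\nabla\frac fG\cdot\nabla\frac gG+\alpha\int\frac{g\,\Lambda f}G,
\qquad \ell(g)=-\int F\cdot\nabla^\perp\frac gG .
\]
By \eqref{Vcontrols}, $a$ is continuous on $\cV$, and
$|\ell(g)|\le|F|_{w,2}\|g\|_\cV$. Moreover $\int G^{-1}f\,\Lambda f=0$. Indeed,
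$\int G^{-1}f\,v^G\cdot\nabla f=0$ because $G^{-1}v^G$ is divergence-free, while
\[
\int G^{-1}f\,(K_{BS}\star f)\cdot\nabla G
=\frac1{4\pi}\iint f(\xi)f(\eta)\,\frac{\xi\cdot\eta^\perp}{|\xi-\eta|^2}\,d\xi\,d\eta=0
\]
by antisymmetry. The double integral converges absolutely, as its kernel is
bounded by $|\xi|/|\xi-\eta|$ and $f\in L^1\cap L^4$. Thus $a(f,f)=\|f\|_\cV^2$.

We apply J.-L.~Lions' theorem \cite[Theorem~10.9]{Brezis}: if $\cV$ is densely
and continuously embedded in $\cH$, $a$ is continuous and coercive on $\cV$, and
$\ell\in L^2_{loc}(\R^+;\cV')$, then there is a unique solution
$f\in C(\R^+;\cH)\cap L^2_{loc}(\R^+;\cV)$ with data $f_0\in\cH$, and
$\frac12\frac d{d\tau}|f|_\cH^2+a(f,f)=\ell(f)$. All terms of the weak form
vanish for $g=G$, so every test function is allowed and the equation holds in
distributions. Finally, by \eqref{poincare},
\[
\frac12\frac d{d\tau}\big(e^{2\gamma\tau}|f|_{w,2}^2\big)
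+(1-2\gamma)\,e^{2\gamma\tau}\|f\|_\cV^2
\le e^{2\gamma\tau}|F|_{w,2}\,\|f\|_\cV .
\]
Young's inequality and an integration in time give the bound.
\end{proof}

\begin{prop}\label{global}
There are $\varepsilon_0\in(0,\frac14]$ and $K,m>0$ with the following property.
Let $0<\varepsilon<\varepsilon_0$, let $\tw_0\in\cH$ with
$|\tw_0|_{w,2}\le\varepsilon$, and let $b$ be a continuous function such that
\begin{equation}\label{adm}
|b(\tau)|_{w,\infty}\le2\varepsilon,\qquad
|b(\tau)|_{w,2}\le2\varepsilon\,e^{-\tau/2}\qquad(\tau\ge0).
\end{equation}
Then \eqref{forced} has a solution $\tw=\mathbf w[b]$ with data $\tw_0$, and
\begin{equation}\label{bounds}
\|\tw\|_\cX\le K\varepsilon,\qquad\int_0^\infty|\tv|_\infty^2\,d\tau\le1,\qquad
m_T(\omega)\le m\quad\text{for all }T.
\end{equation}
\end{prop}

\begin{proof}
The field $v^G\cdot\nabla v^G=-|v^G|^2\xi/|\xi|^2$ is a gradient. Hence
$A(\alpha v^G)=\alpha\nabla^\perp G+\alpha^2v^G\cdot\nabla v^G$, which is
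bounded. By \eqref{Sb} and \eqref{adm},
$|F(0)|_{w,2}\le C\varepsilon e^{-\tau/2}$. Since $\gamma<\frac12$, we get
$\|F(0)\|_\gamma\le C\varepsilon$.

Let $\|\tw_1\|_\cX,\|\tw_2\|_\cX\le R\le1$, and put $f=\tw_1-\tw_2$,
$\zeta=K_{BS}\star f$. Lemma~\ref{BS} gives
\begin{align*}
|A(v_1)-A(v_2)|_2&\le|\nabla f|_2+|v_1|_\infty|f|_2+|\zeta|_\infty|w_2|_2,\\
|\tw_1\tv_1^\perp-\tw_2\tv_2^\perp|_{w,2}
&\le|\tv_1|_\infty|f|_{w,2}+|\zeta|_\infty|\tw_2|_{w,2}.
\end{align*}
By \eqref{Sb} and \eqref{adm}, $S_b$ maps $L^2$ to $L^2_w$ with norm at most
$4\varepsilon$. Using \eqref{Vcontrols}, we obtain
\begin{gather*}
|F(\tw_1)-F(\tw_2)|_{w,2}\le C(\varepsilon+R)\|f\|_\cV+C\,\|\tw_1\|_\cV\,|f|_{w,2},\\
\|F(\tw_1)-F(\tw_2)\|_\gamma\le C(\varepsilon+R)\,\|f\|_\cX .
\end{gather*}
Let $\Gamma(\tw)$ be the solution given by Lemma~\ref{linear} for the data
$(\tw_0,F(\tw))$. Then $\|\Gamma(0)\|_\cX\le C_1\varepsilon$, and $\Gamma$ is
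$C_2(\varepsilon+R)$-Lipschitz on the ball of radius $R$. Take $K=2C_1$,
$R=K\varepsilon$, and $\varepsilon_0$ so small that $K\varepsilon_0\le1$ and
$C_2(1+K)\varepsilon_0\le\frac12$. Then $\Gamma$ is a contraction of this ball
into itself, and $\mathbf w[b]$ is defined as its fixed point. The last two
bounds in \eqref{bounds} follow from the first, by \eqref{Vcontrols} and
\eqref{scaling}, after decreasing $\varepsilon_0$ if necessary.
\end{proof}

\subsection{Estimate for differences}

We write $\delta f=f_1-f_2$.

\begin{prop}\label{difference}
For $i=1,2$, let $(B_i,\omega_i)$ satisfy \eqref{phys} on $[1,T]$, with
$|B_i|\le\frac12$ and $m_T(\omega_i)\le m$. Assume that $\delta u(1)\in L^2$, and
set $D(t)=\sup_{[1,t]}|\delta B|_\infty$. There is $C=C(T,m)$ such that, for
$1\le t\le T$,
\begin{equation}\label{diff}
|\delta u(t)|_{H^1}^2+\int_1^t|\delta u|_{H^2}^2\,dt'
\le C\,\big(|\delta u(1)|_{H^1}^2+D(t)^2\big).
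\end{equation}
If $\delta u(1)=0$, then also
\begin{equation}\label{diffinf}
\Big(\int_1^t|\delta u|_\infty\,dt'\Big)^2\le C\,D(t)\int_1^tD(t')\,dt' .
\end{equation}
\end{prop}

\begin{proof}
By \eqref{BSinf} and \eqref{E}, the fields $u_i\cdot\nabla u_i$ and
$a_i=(1+B_i)(\Delta u_i-\nabla p_i)$ are bounded in $L^2(1,T;L^2)$ in terms of
$T$ and $m$. By \eqref{phys}, $\int_1^tN_i$ is a divergence-free $L^2$ field with
curl $\omega_i(t)-\omega_i(1)$. Taking Fourier transforms shows that it equals
$u_i(t)-u_i(1)$. Thus $\partial_tu_i+u_i\cdot\nabla u_i=a_i$, and
$\delta u\in H^1(1,T;L^2)\cap L^2(1,T;H^2)$.

Let $\rho_i=(1+B_i)^{-1}\in[\frac23,2]$. Subtracting the equations
$\rho_ia_i=\Delta u_i-\nabla p_i$ gives
\begin{equation}\label{stokes}
\rho_1\partial_t\delta u-\Delta\delta u+\nabla\delta p=-J,\qquad
J=\rho_1(u_1\cdot\nabla\delta u+\delta u\cdot\nabla u_2)+\delta\rho\;a_2 .
\end{equation}
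Since $H^1\subset L^4$ and $|\delta\rho|\le4|\delta B|$,
\[
|J|_2^2\le g\,\big(|\delta u|_{H^1}^2+D^2\big),\qquad
g=C\big(|u_1|_\infty^2+|\omega_2|_{H^1}^2+|a_2|_2^2\big),
\]
and $\int_1^Tg\le C(T,m)$. Take the $L^2$ product of \eqref{stokes} with
$\partial_t\delta u$, and then with $\Delta\delta u$. Both fields are
divergence-free, so the pressure does not contribute. Using also
$\frac d{dt}|\delta u|_2^2\le2|\delta u|_2|\partial_t\delta u|_2$, we find
\[
\frac d{dt}|\delta u|_{H^1}^2+|\partial_t\delta u|_2^2
\le C\big(|\delta u|_2^2+|J|_2^2\big),\qquad
|\Delta\delta u|_2\le2|\partial_t\delta u|_2+|J|_2 .
\]
Gronwall's lemma now gives \eqref{diff}. By Agmon's inequality
$|f|_\infty^2\le C|f|_2|f|_{H^2}$, the left-hand side of \eqref{diffinf} is at
most $C\int_1^t|\delta u|_2\cdot\int_1^t|\delta u|_{H^2}$. When $\delta u(1)=0$,
\eqref{diff} bounds these two integrals by $C\int_1^tD$ and $CD(t)$.
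\end{proof}

\subsection{Sobolev estimate}

\begin{prop}\label{sobolev}
Let $(B,\omega)$ satisfy \eqref{phys} on $[1,T]$, with $|B|\le\frac12$,
$m_T(\omega)\le m$ and $\omega(1)=\omega_0\in H^s$. If $B$ satisfies
\eqref{holder} for some $\beta\in(s,1)$, then
\[
\sup_{[1,T]}|\omega|_{H^s}+n_T(\omega)\le C(T,m,s,\beta)\,\big(|\omega_0|_{H^s}+\kappa\big).
\]
\end{prop}

\begin{proof}
For $|h|\le1$ write $\delta_hf=f(\cdot+h)-f$. The translate of $(B,\omega)$ by
$h$ also satisfies \eqref{phys}. We have $|\delta_hB|_\infty\le\kappa|h|^\beta$
and $|\delta_hu(1)|_2\le|h|\,|\nabla u(1)|_2=|h|\,|\omega_0|_2$. So \eqref{diff}
gives
\[
|\delta_h\omega(t)|_2^2+\int_1^t|\delta_h\nabla\omega|_2^2\,dt'
\le C\big(|\delta_h\omega_0|_2^2+|h|^2|\omega_0|_2^2+\kappa^2|h|^{2\beta}\big).
\]
By Plancherel's theorem, $|f|_{H^s}^2$ is equivalent to
$|f|_2^2+\int_{|h|\le1}|\delta_hf|_2^2\,|h|^{-2-2s}dh$. Integrate the last
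inequality against $|h|^{-2-2s}dh$; the integral on the right converges because
$\beta>s$. It remains to control the $L^2$ norms of $\omega$ and $\nabla\omega$.
For these, test \eqref{phys} with $\omega$. Since $|B|\le\frac12$, \eqref{E}
gives $|N|_2\le C(|\nabla\omega|_2+|u|_\infty|\omega|_2)$, so $\partial_t\omega\in
L^2(1,T;H^{-1})$ and the computation is legitimate. Writing
$E=\Delta u-\nabla p$, the identity $\partial_tu=N$ from the previous proof reads
$\rho(\partial_tu+u\cdot\nabla u)=E$, and the two products used for
\eqref{stokes} give
\[
\frac d{dt}|\omega|_2^2+c\,|\nabla\omega|_2^2\le C\,|u|_\infty^2|\omega|_2^2
\]
with $c>0$. Gronwall's lemma bounds both norms by $C(T,m)|\omega_0|_2$.
\end{proof}

\section{Main results}

We prove Theorem~\ref{main} with the constants $\varepsilon_0$ and $K$ of
Proposition~\ref{global}.

\subsection{Existence and uniqueness}

\emph{Existence.} Fix $\beta\in(s,1)$ and take $m$ from
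Proposition~\ref{global}. Let $\cB$ be the set of continuous functions $b$ that
satisfy \eqref{adm} and, for every $T$, satisfy \eqref{holder} with the constant
$\kappa(T,\beta,m,b_0)$ of Proposition~\ref{regB}. This set contains $0$. By
Fatou's lemma it is closed under uniform convergence on bounded time intervals.

Let $b\in\cB$. Then $\tw=\mathbf w[b]$ satisfies \eqref{bounds}. By
Proposition~\ref{sobolev}, applied with $\omega_0=\alpha G+\tw_0$, the quantity
$n_T(\omega)$ is bounded independently of $b$, and hence so is $L_T$. Thus
\[
\Psi(b)=\mathbf b\big[\mathbf w[b]\big]
\]
is well defined. Propositions~\ref{weighted} and~\ref{regB} show that
$\Psi(b)\in\cB$.

Given $b_1,b_2\in\cB$, define $D$ as in Proposition~\ref{difference}, and define
$D^*$ in the same way from $\Psi(b_1),\Psi(b_2)$. Estimates \eqref{deltaB} and
\eqref{diffinf} combine to give
\begin{equation}\label{key}
D^*(t)^2\le C_T\,D(t)\int_1^tD(t')\,dt',\qquad1\le t\le T,
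\end{equation}
with $C_T$ independent of $b_1$ and $b_2$. Put $\lambda=4C_T$ and
$d_T(b_1,b_2)=\sup_{[1,T]}e^{-\lambda t}D(t)$. Then \eqref{key} implies
\[
d_T\big(\Psi(b_1),\Psi(b_2)\big)\le\tfrac12\,d_T(b_1,b_2).
\]
This holds for every $T$. Hence the iterates $\Psi^k(0)$ converge, uniformly on
bounded time intervals, to some $b\in\cB$ with $\Psi(b)=b$.

The pair $(b,\mathbf w[b])$ solves \eqref{D}--\eqref{P} with the prescribed
data. Properties 1, 2 and 3 are given by Propositions~\ref{regB},
\ref{weighted} and~\ref{sobolev}, respectively. Property 4 follows from
\eqref{bounds} and \eqref{Vcontrols}.

\medskip
\emph{Uniqueness.} Consider two solutions with the same data and with properties
1--4. For every $T$, the quantities $m_T(\omega_i)$ and $n_T(\omega_i)$ are
finite. Each $B_i$ is therefore given by \eqref{char}, and
$|B_i|\le|b_0|_\infty\le\frac12$. So \eqref{deltaB} and \eqref{diffinf} apply,
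and \eqref{key} holds with $D^*=D$ and a constant that depends on the two
solutions. This means $D(t)\le C_T\int_1^tD$, whence $D\equiv0$ by Gronwall's
lemma. Then $\delta u\equiv0$ by \eqref{diff}.

\subsection{Asymptotic behaviour}

The solution satisfies $\|\tw\|_\cX\le K\varepsilon$ by construction. In
particular,
\[
|\tw(\tau)|_{w,2}\le K\varepsilon\,e^{-\gamma\tau}\qquad\text{for all }\tau\ge0,
\]
which completes the proof of Theorem~\ref{main}.\qed

\end{document}
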